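\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{dfn}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\HH}{\mathscr{H}}

\begin{document}

\title{Decomposing graphs with short cycles under degree constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ma and Yang proved that if $a,b\geq 2$ are functions on the vertices of a $C_4$-free graph $G$ and $d_G\geq a+b-1$, then $G$ splits into two parts whose internal degrees are at least $a$ and $b$, respectively. Zeng and Zu showed that it suffices to forbid four small graphs, each containing $C_4$. We allow these graphs and prove that the partition can fail to exist only for a global reason. In that case $G$ is built from one of the four graphs by adding ears of length at most four, and it contains expanders of every even order up to the size of the smallest possible part. In particular, if $a,b\geq k$ and $G$ has maximum degree $\Delta$, it is enough that every connected subgraph with at most $6k\Delta$ vertices that contains one of the four graphs has treewidth less than $k$. The case $k=2$ is the theorem of Zeng and Zu for simple graphs. We also show that there is a constant $r$ such that $C_4$ cannot be replaced by $K_{2,r}$, however large $a$ and $b$ are.
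\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and subgraphs need not be induced. For a graph $G=(V,E)$ and $X\subseteq V$, let $d_X(x)$ be the number of neighbors of $x$ in $X$. Given an integer-valued function $f$ on $V$, a non-empty set $X$ is {\it $f$-good} if $d_X(x)\geq f(x)$ for all $x\in X$. Given two such functions $a$ and $b$, a partition $(A,B)$ of $V$ is {\it feasible} if $A$ is $a$-good and $B$ is $b$-good.

Confirming a conjecture of Thomassen \cite{T83}, Stiebitz \cite{Sti} proved that a feasible partition exists whenever $a,b\geq 0$ and $d_G(x)\geq a(x)+b(x)+1$ for all $x$. Kaneko \cite{Kan} saved one in this bound for triangle-free graphs. Diwan \cite{Diwan} and Gerber and Kobler \cite{GK} saved two for graphs of girth at least five, when $a,b\geq 2$. Liu and Xu \cite{LX} then allowed edge-disjoint 4-cycles, and Ma and Yang allowed triangles instead.

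\begin{thm}[Ma and Yang \cite{MY}]\label{Thm:MY}
Let $G$ be $C_4$-free and let $a,b\geq2$ be functions with $d_G(x)\geq a(x)+b(x)-1$ for all $x$. Then $G$ has a feasible partition.
\end{thm}

Let $\HH=\{K_4^-,C_5^+,K_{2,3},L_3\}$. Here $K_4^-$ is $K_4$ minus an edge, $C_5^+$ is a 5-cycle with one chord, and $L_3$ is a 6-cycle with a chord joining two opposite vertices. To our knowledge, the strongest extension of Theorem \ref{Thm:MY} so far is the following, which was proved in a more general form for multigraphs.

\begin{thm}[Zeng and Zu \cite{ZZ}]\label{Thm:ZZ}
Theorem \ref{Thm:MY} holds for all graphs containing no member of $\HH$.
\end{thm}

For related results under the stronger condition $d_G\geq a+b$, see \cite{HMYZ,WLWS}.

Neither theorem says anything once $G$ contains a single member of $\HH$. We show that such a subgraph is an obstacle only if the rest of $G$ is tied to it very closely. An {\it ear} of a subgraph $F$ is a path that meets $F$ exactly in its two ends, or a cycle that meets $F$ in exactly one vertex. A graph is a {\it $\frac14$-expander} if every set $Y$ of at most half of its vertices sends at least $|Y|/4$ edges to the other vertices.

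\begin{thm}\label{Thm:main}
Let $G$ be a graph and let $a,b\geq 2$ be functions with $$d_G(x)\geq a(x)+b(x)-1$$ for all $x\in V(G)$. If $G$ has no feasible partition, then it contains a copy $H$ of a member of $\HH$ with both of the following properties.
\begin{itemize}
\item[(i)] $G$ is obtained from $H$ by repeatedly adding ears of length at most four.
\item[(ii)] For every integer $m\geq1$ there is a connected set $Z$ meeting $H$ such that either $|Z|=2m$ and $G[Z]$ is a $\frac14$-expander, or $|Z|\leq m$ and $Z$ contains an $a$-good or a $b$-good set.
\end{itemize}
\end{thm}

Each of (i) and (ii) strengthens Theorem \ref{Thm:ZZ}, and the proof uses neither Theorem \ref{Thm:MY} nor Theorem \ref{Thm:ZZ}.

One would like a simpler statement in two respects. First, the graph $K_{n,n}$ with $n$ odd and $a=b=(n+1)/2$ has no feasible partition, so a single forbidden subgraph must be bipartite. One might hope that any bipartite graph will do once $a$ and $b$ are large. Second, one might hope that for bounded degree the expanders in (ii) are not needed, so that a graph without a feasible partition always has a good set of bounded size. Both statements are false.

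\begin{prop}\label{Prop}
There are constants $r,\Delta$ and $c>0$ for which the following graphs exist. Each comes with functions $a,b\geq2$ satisfying $d_G=a+b-1$, and has no feasible partition.
\begin{itemize}
\item[(a)] For every $k$, a $K_{2,r}$-free graph with $a,b\geq k$.
\item[(b)] Arbitrarily large graphs of maximum degree at most $\Delta$ in which every $a$-good or $b$-good set has at least $c|V|$ vertices.
\end{itemize}
\end{prop}

Our value of $r$ is very large, and we have not decided whether forbidding $K_{2,3}$ suffices for large $a$ and $b$. Nor do we know whether the length four in (i) can be reduced.

Part (ii) gives a sequence of sufficient conditions, the first of which is that of Theorem \ref{Thm:ZZ}.

\begin{corollary}\label{Cor:tw}
Let $k\geq2$, let $G$ have maximum degree $\Delta$, and let $a,b\geq k$ satisfy $d_G\geq a+b-1$. Suppose that every connected subgraph with at most $6k\Delta$ vertices that contains a member of $\HH$ has treewidth less than $k$. Then $G$ has a feasible partition.
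\end{corollary}

For example, take a regular graph of sufficiently large girth, and replace each vertex by $j\geq2$ vertices and each edge by $K_{j,j}$. Every edge now lies in a $K_{2,3}$, yet Corollary \ref{Cor:tw} applies with $k=2j$.

A partition into two non-empty parts is {\it internal} if every vertex has at least half of its neighbors in its own part. DeVos \cite{DeVos} asked whether, for each $d$, all but finitely many $d$-regular graphs have one. This is known for $d=3,4$ \cite{SD}, for $d=6$ \cite{BL}, and, by recent work of Lin and Zeng \cite{LZ}, for $d=5,8$. We do not settle the question, but we show that a counterexample must contain expanders at all scales.

\begin{corollary}\label{Cor:int}
Let $d\geq3$. A $d$-regular graph on $n$ vertices with no internal partition contains an induced $\frac14$-expander on $2m$ vertices for every positive integer $m<2n/(d+2)$.
\end{corollary}

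Section 2 fixes notation and proves Proposition \ref{Prop}. Section 3, which does not depend on that proof, contains the proofs of Theorem \ref{Thm:main} and the two corollaries.

\section{Notation and propositions}

We write $N(x)$ for the neighborhood of $x$, $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$.

If $X$ has no $f$-good subset, then its vertices can be listed so that each vertex $x$ has at most $f(x)-1$ later neighbors. We call such a list an {\it $f$-ordering}. It may start with any vertex satisfying $d_X(x)<f(x)$.

\begin{prop}[Stiebitz \cite{Sti}]\label{Prop:pair}
Suppose that $d_G\geq a+b-1$. If some $a$-good set is disjoint from some $b$-good set, then $G$ has a feasible partition.
\end{prop}

\begin{proof}
Let $T$ be the $b$-good set, and let $S$ be a maximal $a$-good set disjoint from $T$. A vertex $x\notin S\cup T$ has $d_S(x)<a(x)$, and so has at least $b(x)$ neighbors outside $S$. Thus $V\setminus S$ is $b$-good.
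\end{proof}

The proof of Proposition \ref{Prop} uses two known facts. Below, $J$ is an all-one matrix and $\|\cdot\|$ is the operator norm.
\begin{itemize}
\item The matrix Bernstein inequality \cite{Tropp} implies the following. If $M$ is a $p\times q$ matrix of independent Bernoulli entries with mean $\rho$, then $\|M-\rho J\|\geq\tau$ with probability at most $(p+q)\exp\big(-\tau^2/(2\rho\max\{p,q\}+2\tau/3)\big)$.
\item By Marcus, Spielman and Srivastava \cite{MSS}, for all $d\geq3$ and $n=2^jd$ there is a $d$-regular bipartite graph with $n$ vertices on each side whose biadjacency matrix $M$ satisfies $\|M-\frac dnJ\|\leq2\sqrt{d-1}$.
\end{itemize}

\noindent{\it Proof of Proposition \ref{Prop}.}
We use graphs made of layers of growing size. A bias towards one part in any layer will spread to the larger layers and then to the whole graph, while the smallest layer cannot be unbiased.

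\medskip
\noindent{\bf The graphs.}
Put $\eps=10^{-4}$. A {\it tower} has layers $V_0,\dots,V_K$, and its edges join consecutive layers. Each $V_i$ is split into two sets $P_i,Q_i$ of size $n_i\geq2$. There are integers $100\leq D_1\leq\dots\leq D_K$ such that:
\begin{itemize}
\item[(T1)] $n_0=5D_1$, and $V_0$ is completely joined to $V_1$.
\item[(T2)] For $1\leq i<K$ we have $n_i\leq n_{i+1}$ and $n_{i+1}D_{i+1}=32n_iD_i$. The biadjacency matrix $M_i$ between $V_i$ and $V_{i+1}$ satisfies $\|M_i-\rho_iJ\|\leq\eps D_i$, where $\rho_i=160D_i/n_{i+1}=5D_{i+1}/n_i$.
\item[(T3)] For $i\geq1$, every vertex of $V_i$ has at least $4D_i$ neighbors in each of $P_{i-1}$ and $Q_{i-1}$.
\end{itemize}
Fix $t\geq0$, and let $K\geq t+5$ be so large that $\eps^{K-t-4}n_K<1$. This is possible because $n_K\leq32^Kn_1$. Let $G$ be a tower together with any set of {\it extra edges} between $V_0\cup\dots\cup V_t$ and $V_K$, at most one at each vertex of $V_K$. Put $P=\bigcup P_i$ and $Q=\bigcup Q_i$, and define
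$$a(x)=d_P(x)+\theta(x),\qquad b(x)=d_Q(x)+1-\theta(x),$$
where $\theta=0$ on $V_0$, and $\theta=1-3D_i$ on $P_i$ and $\theta=3D_i$ on $Q_i$ for $i\geq1$. Then $d_G=a+b-1$. Moreover $a,b\geq n_1$ on $V_0$, and $a,b>D_i$ on $V_i$ for $i\geq1$.

\medskip
\noindent{\bf Two estimates.}
For $g:V\to[-1,1]$, put $\mu_i=n_i^{-1}\sum_{x\in V_i}g(x)$ and $\sigma_i=n_i^{-1}|V_i\cap\operatorname{supp}g|\leq2$, with $\mu_{K+1}=\sigma_{K+1}=0$. Put $\varphi_i=5\mu_{i-1}+160\mu_{i+1}$. Let $i\geq1$ and $\sigma=\max\{\sigma_{i-1},\sigma_{i+1}\}$. Then all but at most $\eps\sigma n_i/2$ vertices $x\in V_i$ satisfy
\begin{equation}\label{equ:mix}
\Big|\sum_{y\in N(x)\cap(V_{i-1}\cup V_{i+1})}g(y)-D_i\varphi_i\Big|\leq D_i/2.
\end{equation}
Indeed, by (T1) and (T2) the vector of these differences has Euclidean norm at most $(1+\sqrt{32})\eps D_i\sqrt{\sigma n_i}$. So at most $196\eps^2\sigma n_i$ of its entries exceed $D_i/2$ in absolute value.

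Now let $g$ be the indicator of a set $S$. Say that $S$ is {\it thin from $\ell$} if $\sigma_i\leq\eps$ for all $i\geq \ell$, and every vertex of $S\cap V_i$ with $i>\ell$ has at least $D_i-1$ neighbors in $S\cap(V_{i-1}\cup V_{i+1})$. These vertices all violate \eqref{equ:mix}, so $\sigma_i\leq\eps\max\{\sigma_{i-1},\sigma_{i+1}\}$ for $i>\ell$. Downward induction from $\sigma_{K+1}=0$ gives $\sigma_i\leq\eps\sigma_{i-1}$ for $i>\ell$. Hence:
\begin{equation}\label{equ:thin}
\begin{array}{l}
\text{if $S$ is thin from some $\ell\leq t+4$, then $S\cap V_K=\emptyset$;}\\
\text{if $S$ is thin from $0$ and $S\cap V_0=\emptyset$, then $S=\emptyset$.}
\end{array}
\end{equation}

\noindent{\bf There is no feasible partition.}
Suppose that $(A,B)$ is feasible, and take $g=\mathbf 1_A-\mathbf 1_P$. Then $|\mu_i|\leq1$ and $|B\cap V_i|=(1-\mu_i)n_i$. Put $h(x)=\sum_{y\in N(x)}g(y)=d_A(x)-d_P(x)$. Since $d_G=a+b-1$, we have $x\in A$ if and only if $h(x)\geq\theta(x)$.

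For $i>t$, by \eqref{equ:mix}, all but $\eps n_i$ vertices of $V_i$ satisfy $|h(x)-D_i\varphi_i|<D_i$. This gives the following rules, together with their mirror images under a change of sign.
\begin{itemize}
\item[(R1)] If $\varphi_i\geq4$, then $\mu_i\geq1-\eps$.
\item[(R2)] If $\mu_i>\eps$, then $\varphi_i>2$.
\item[(R3)] If $|\varphi_i|\leq2$, then $\sigma_i\leq\eps$.
\end{itemize}
If $g$ vanishes on $V_K$, then the extra edges contribute nothing in the lower layers. In that case the rules hold for all $i\geq1$, and $\mu_0$ equals $1$ or $-1$ according as $\mu_1\geq0$ or $\mu_1<0$. If $V_K\subseteq A$, then their contribution is non-negative. In that case (R1) holds for all $i\geq1$, and $\mu_1\geq0$ implies $V_0\subseteq A$.

Let $j$ be the largest index with $|\mu_j|>\eps$, if there is one. We claim that
\begin{equation}\label{equ:top}
\text{if $j\geq t+3$, or if $g$ vanishes on $V_K$, then $j=K$.}
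\end{equation}
By symmetry assume $\mu_j>\eps$. If $j\geq1$, then (R2) gives $5\mu_{j-1}>2-160\eps$, so $\mu_{j-1}>1/3$. Applying (R1) to $i=j-2,j-1,j$ in turn, we get $\mu_i\geq1-\eps$ for these three indices. When $j\leq2$, we skip negative indices and use the rule for $\mu_0$ at $i=0$. If $j<K$, then $\varphi_{j+1}\geq5(1-\eps)-160\eps>4$, and (R1) contradicts the choice of $j$. This proves \eqref{equ:top}.

Suppose first that $j\geq t+3$. Then $j=K$, and by symmetry we may assume $\mu_K\geq1-\eps$. As $160(1-\eps)-5>4$, rule (R1) gives $\mu_i\geq1-\eps$ for all $i>t$. So $B$ is thin from $t+1$, and $V_K\subseteq A$ by \eqref{equ:thin}. We can now continue down to $\mu_1\geq1-\eps$ and $V_0\subseteq A$. Thus $B$ is thin from $0$, and so $B=\emptyset$, a contradiction.

Otherwise $|\mu_i|\leq\eps$ for all $i\geq t+3$. A vertex of $V_i\cap\operatorname{supp}g$ with $i\geq1$ has $|h(x)|\geq3D_i$. Together with (R3), this shows that $\operatorname{supp}g$ is thin from $t+4$. So $g$ vanishes on $V_K$. Then $\mu_0=\pm1$, so $j$ exists, and \eqref{equ:top} gives $j=K$, again a contradiction.

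\medskip
\noindent{\bf Part (a).}
Let $D$ be a large constant, and put $D_i=2^iD$ and $n_i=D_i^4$ for $i\geq1$. Join $V_0$ to $V_1$ as in (T1). For $i\geq1$, join each pair in $V_i\times V_{i+1}$ independently with probability $\rho_i=10/D_i^3$.

By the Bernstein and Chernoff inequalities, the probability that (T2) or (T3) fails at $i$, or that a vertex of $V_i$ has degree above $400D_i$, is $O(D_i^4e^{-\Omega(D_i)})$. The expected number of pairs outside $V_0$ that meet $V_i$ and have five common neighbors outside $V_0$ is $O(n_i^2(n_i\rho_i^2)^5)=O(D_i^{-2})$. For large $D$, these bounds sum over $i\geq1$ to less than one. So for every $K$ there is a tower with these degree bounds in which any two vertices have at most $|V_0|+|V_1|+4$ common neighbors.

Given $k$, choose $t\geq1$ with $D_t\geq k$, and then choose $K$ large. Give each vertex of $V_0\cup\dots\cup V_t$ exactly $k$ extra neighbors in $P_K$ and $k$ in $Q_K$. Choose these so that they are all distinct and no two have a common neighbor in the tower. This can be done greedily, since each choice excludes $O(D_K^2)$ vertices and $n_K=D_K^4$. Now $a,b\geq k$ everywhere, and each pair of vertices has gained at most one common neighbor. So (a) holds with $r=|V_0|+|V_1|+6$, which does not depend on $k$.

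\medskip
\noindent{\bf Part (b).}
Let $D$ be a large constant. Put $D_i=D$, $n_i=5\cdot32^iD$ and $t=0$, and use no extra edges. For $i\geq1$, take the $5D$-regular graph of \cite{MSS} with $n_i$ vertices on each side. Replace each vertex on one side by one copy in each of $P_i,Q_i$, and each vertex on the other side by 32 copies in each of $P_{i+1},Q_{i+1}$. Then $\|M_i-\rho_iJ\|\leq2\sqrt{128\cdot5D}\leq\eps D$, and we obtain a tower of maximum degree $330D$.

Let $S$ be $a$-good or $b$-good, let $g$ be its indicator, and suppose that $\sigma_K\leq\eps$. For $1\leq i<K$ we have $a,b\geq162D$ on $V_i$. If $\sigma_{i+1}\leq\eps$, then by \eqref{equ:mix} all but $\eps n_i$ vertices of $V_i$ have fewer than $11D$ neighbors in $S$, so $\sigma_i\leq\eps$. Hence $\sigma_1\leq\eps$, which forces $S\cap V_0=\emptyset$. Now \eqref{equ:thin} gives $S=\emptyset$, a contradiction. Therefore $|S|>\eps n_K>\eps|V|/3$.
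\qed

\section{The proof of Theorem \ref{Thm:main}}

Let $G,a,b$ be as in the theorem, and assume that there is no feasible partition. Increasing $a$ creates no new good sets, so we may assume that $d_G=a+b-1$. By Proposition \ref{Prop:pair}, every $a$-good set meets every $b$-good set.

We use the weight function of Stiebitz \cite{Sti}, up to sign and an additive constant. Claim \ref{Cl:swap} below is due to Ma and Yang \cite{MY}, and Claim \ref{Cl:22} follows Zeng and Zu \cite{ZZ}. The main additional tool is Claim \ref{Cl:walk}, a discrete form of the mountain pass principle, which lets us move many vertices at a time. Lin and Zeng \cite{LZ} also move many vertices along a degeneracy ordering, starting from a minimum bisection.

\begin{dfn}
A set $X\subseteq V$ is {\it rich} if it contains an $a$-good set, {\it poor} if $V\setminus X$ contains a $b$-good set, and {\it critical} if it is neither. A {\it walk} is a sequence of sets in which consecutive sets differ in exactly one vertex.
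\end{dfn}

No set is both rich and poor. The empty set is poor, and $V$ is rich.

\begin{claim}\label{Cl:walk}
Every walk from a poor set to a rich set contains a critical set.
\end{claim}

\begin{proof}
Otherwise some poor set $X$ is followed by a rich set, which must have the form $X+x$. An $a$-good subset of $X+x$ and a $b$-good subset of $V\setminus X$ intersect, and they can do so only in $x$. Hence $d_G(x)\geq a(x)+b(x)$, a contradiction.
\end{proof}

Define the {\it weight} of $X$ by
$$w(X)=\sum_{x\in X}(2a(x)-1)-2e(X).$$
The {\it surplus} of a vertex $x$ with respect to $X$ is $d_X(x)-a(x)$ if $x\in X$, and $d_{V\setminus X}(x)-b(x)$ if $x\notin X$. Since $d_G=a+b-1$, moving a vertex of surplus $s$ to the other side changes the weight by $2s+1$, and changes its surplus to $-1-s$.

\begin{dfn}
Let $\omega$ be the minimum weight of a critical set. Let $\PP$ consist of the critical sets of weight $\omega$ that have the fewest vertices. For $A\in\PP$, write $B=V\setminus A$, and let $A^*$ and $B^*$ be the sets of vertices of negative surplus in $A$ and in $B$, respectively.
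\end{dfn}

As $A$ is critical, $A$ has an $a$-ordering, $B$ has a $b$-ordering, and $A^*,B^*$ are non-empty.

\begin{claim}\label{Cl:swap}
Let $A\in\PP$, $u\in A^*$ and $v\in B^*$. Then $A-u$ is poor and $A+v$ is rich. The vertices $u,v$ are adjacent and have surplus $-1$. Moreover $A-u+v\in\PP$, and $u,v$ again have surplus $-1$ with respect to this set.
\end{claim}

\begin{proof}
The set $A-u$ is not rich and has weight less than $\omega$, so it is poor. Likewise $A+v$ is rich. By Claim \ref{Cl:walk}, $A-u+v$ is critical. Its weight is $\omega+2(s+s'+1+\delta)$, where $s,s'\leq-1$ are the surpluses of $u,v$, and $\delta\in\{0,1\}$ is the number of edges between them. This is at least $\omega$, so $s=s'=-1$ and $\delta=1$. The remaining assertions follow.
\end{proof}

We call the passage from $A$ to $A-u+v$ {\it exchanging} $u$ and $v$. The next two claims will give (ii) and (i), respectively.

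\begin{claim}\label{Cl:exp}
Let $A\in\PP$, $u\in A^*$, $v\in B^*$ and $m\geq1$. Then some connected set $Z$ containing $u$ and $v$ satisfies one of the two alternatives in (ii).
\end{claim}

\begin{proof}
Take an $a$-ordering $u=u_1,u_2,\dots$ of $A$ and a $b$-ordering $v=v_1,v_2,\dots$ of $B$. Each $u_i$ either has an earlier neighbor, or lies in $A^*$ and is adjacent to $v$. So $A+v$ is connected, and if $m>|A|$ we take $Z=A+v$. Similarly, if $m>|B|$ we take $Z=B+u$.

Otherwise let $U=\{u_1,\dots,u_m\}$, $W=\{v_1,\dots,v_m\}$ and $Z=U\cup W$. For $S\subseteq U$ and $T\subseteq W$, call an edge {\it bad} if it joins
\begin{itemize}
\item a vertex of $S$ to an earlier vertex of $U\setminus S$,
\item a vertex of $T$ to an earlier vertex of $W\setminus T$, or
\item a vertex of $S$ to a vertex of $T$.
\end{itemize}
Let $\beta(S,T)$ be the number of bad edges. Starting from $A$, move the vertices of $S$ in order, and then those of $T$ in order. When a vertex is moved, its surplus is at most $-1$ plus the number of bad edges at it, where an edge between $S$ and $T$ is counted at its end in $T$. Hence
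\begin{equation}\label{equ:bad}
w((A\setminus S)\cup T)\leq\omega-|S|-|T|+2\beta(S,T).
\end{equation}

Fix $Y\subseteq Z$. Start with $(S,T)=(U,\emptyset)$ and perform the following steps, one vertex at a time.
\begin{enumerate}
\item Delete the vertices of $U\cap Y$ from $S$, in reverse order.
\item Add the vertices of $W\cap Y$ to $T$, in order.
\item Delete the vertices of $U\setminus Y$ from $S$, in reverse order.
\item Add the vertices of $W\setminus Y$ to $T$, in order.
\end{enumerate}
The sets $(A\setminus S)\cup T$ form a walk from the poor set $A\setminus U$ to the rich set $A\cup W$. At all times $S\supseteq U\setminus Y$ or $T\supseteq W\cap Y$. Also, $S\cap Y$ and $T\cap Y$ are initial segments of $U\cap Y$ and $W\cap Y$, and one of them is empty. So no bad edge lies inside $Y$, and in the same way none lies inside $Z\setminus Y$. By Claim \ref{Cl:walk}, some set on the walk has weight at least $\omega$. Now \eqref{equ:bad} yields
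$$2e(Y,Z\setminus Y)\geq\min\{|U\setminus Y|,\,|W\cap Y|\}.$$
If $|Y|\leq m$, this minimum is $|W\cap Y|$. The same inequality for $Z\setminus Y$ gives $2e(Y,Z\setminus Y)\geq|U\cap Y|$. Adding the two, we get $4e(Y,Z\setminus Y)\geq|Y|$. So $G[Z]$ is a $\frac14$-expander, and in particular it is connected.
\end{proof}

\begin{dfn}
A non-empty set $Z\subseteq V$ is {\it closed} if $G[Z]$ has no ear of length two, three or four in $G$.
\end{dfn}

\begin{claim}\label{Cl:closed}
Let $A\in\PP$, and let $Z$ be a closed set containing a vertex $v\in B^*$. If $Z$ meets $A^*$, or if $B^*=\{v\}$, then $Z=V$.
\end{claim}

\begin{proof}
Suppose $Z\neq V$. Every vertex outside $Z$ has at most one neighbor in $Z$. As $a\geq2$, the set $V\setminus Z$ is therefore $b$-good. So an $a$-good subset of $A+v$ has a vertex outside $Z$, and this vertex has a neighbor in $A\setminus Z$. Thus $A\setminus Z$ spans an edge.

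Take an $a$-ordering of $A\setminus Z$. Let $x'$ be the first vertex that has an earlier neighbor, and let $x$ be such a neighbor. Every vertex $z$ before $x'$ has fewer than $a(z)$ neighbors in $A\setminus Z$. So it has a neighbor in $A\cap Z$, or it lies in $A^*$ and is adjacent to $v$. In both cases its unique neighbor in $Z$ belongs to $A+v$. Since $Z$ is closed, $x'$ has no neighbor in $Z$, and $x$ is its only earlier neighbor. Consequently
$$d_{A+v}(x)\leq a(x)\quad\text{and}\quad d_{A+v}(x')\leq a(x').$$

Let $y$ be the second vertex in a $b$-ordering of $B$ starting with $v$. It exists because $d_B(v)=b(v)-1\geq1$. Either $y$ is adjacent to $v$, or $y\in B^*$ and $y$ is adjacent to all of $A^*$. By our hypothesis, $y$ has a neighbor in $Z$ in both cases. It follows that $y$ is adjacent to neither $x$ nor $x'$. If $y\in Z$, this was shown above, and if $y\notin Z$, such an edge would give an ear of length three or four.

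The sets $A$, $A+v$ and $A+v+y$ have weights at most $\omega$, $\omega-1$ and $\omega-2$. Removing $x$ from any of them raises the weight by at most one, and then removing $x'$ lowers it by at least one. In particular $w(A-x-x')\leq\omega$. By the definition of $\PP$, this smaller set is not critical, so it is poor. In the walk
$$A-x-x',\quad A-x-x'+v,\quad A-x-x'+v+y,\quad A-x+v+y,\quad A+v+y,$$
all sets after the first have weight less than $\omega$, and the last is rich. This contradicts Claim \ref{Cl:walk}.
\end{proof}

\begin{dfn}
A copy $H$ of a member of $\HH$ is a {\it seed} if $V$ is the only closed set containing $V(H)$, and $H$ meets $A^*\cup B^*$ for some $A\in\PP$.
\end{dfn}

A seed satisfies (i): add ears of length two, three or four until all vertices are covered, and then add the remaining edges. It satisfies (ii) by Claim \ref{Cl:exp}. So from now on we suppose, for a contradiction, that there is no seed. By Claim \ref{Cl:closed}, for every $A\in\PP$,
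\begin{equation}\label{equ:free}
\begin{array}{l}
\text{no copy of a member of $\HH$ meets both $A^*$ and $B^*$,}\\
\text{and none meets $B^*$ if $|B^*|=1$.}
\end{array}
\end{equation}
Each member of $\HH$ excluded below is excluded by \eqref{equ:free}.

\begin{claim}\label{Cl:22}
For every $A\in\PP$, we have $|A^*|=1$ or $|B^*|=1$.
\end{claim}

\begin{proof}
Suppose not. As there is no $K_{2,3}$, we have $A^*=\{u,u'\}$ and $B^*=\{v,v'\}$. As there is no $K_4^-$, both sets are independent. Since $d_A(u)\geq1$, the set $A\setminus A^*$ is non-empty. Let $x$ be the first vertex in an $a$-ordering of it. Then $x$ has a neighbor in $A^*$, and only one, since there is no $K_{2,3}$. So $x$ has surplus $0$ and is adjacent to $u$, say. It has no neighbor in $B^*$, since there is no $C_5^+$.

In the same way, some $y\in B$ of surplus $0$ is adjacent to $v$, say, and has no neighbor in $A^*$. After exchanging $u$ and $v$, both $x$ and $y$ have negative surplus, so they are adjacent by Claim \ref{Cl:swap}. Now the cycles $uvu'v'$ and $uvyx$ form an $L_3$, a contradiction.
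\end{proof}

If $A^*=\{u\}$, then the second vertex of an $a$-ordering of $A$ is a neighbor of $u$ with surplus $0$. The same holds for $B$.

\begin{claim}\label{Cl:hub}
Some $A\in\PP$ has $|A^*|\geq2$, and hence $|B^*|=1$.
\end{claim}

\begin{proof}
Suppose that $|A^*|=1$ for all $A\in\PP$. Take any $A\in\PP$, say with $A^*=\{u\}$, and let $x\in A$ be a neighbor of $u$ with surplus $0$. Then $x$ is adjacent to every $v\in B^*$. Otherwise, after exchanging $u$ and $v$, both $v$ and $x$ would have negative surplus. As there is no $K_4^-$, it follows that $|B^*|=1$, and this holds for all $A\in\PP$. Writing $B^*=\{v\}$, the same argument now gives a vertex $y\in B$ adjacent to both $u$ and $v$. Then $u,v,x,y$ span a $K_4^-$, a contradiction.
\end{proof}

Fix $A\in\PP$ with $|A^*|\geq2$ and $B^*=\{v\}$. No copy of a member of $\HH$ contains $v$. Considering $K_4^-$, $K_{2,3}$ and $C_5^+$, we obtain:
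\begin{equation}\label{equ:nbhd}
\begin{array}{l}
\text{each vertex of $N(v)$ has at most one neighbor in $N(v)$;}\\
\text{each vertex other than $v$ has at most two neighbors in $N(v)$,}\\
\text{and if it has two, then neither of them has a neighbor in $N(v)$.}
\end{array}
\end{equation}

\begin{claim}\label{Cl:tail}
Keeping $|A^*|\geq2$ and $B^*=\{v\}$, we may choose $A\in\PP$ so that some $u\in A^*$ has a neighbor $x\in A\setminus N(v)$ of surplus $0$.
\end{claim}

\begin{proof}
Suppose first that $A\subseteq N(v)$. Every vertex of $A$ has a neighbor in $A$. So by \eqref{equ:nbhd}, every vertex of $B-v$ has at most one neighbor in $A+v$. Then $B-v$ is $b$-good, although $A+v$ is rich, a contradiction.

So take an $a$-ordering of $A$, and let $x$ be its first vertex outside $N(v)$. As $A^*\subseteq N(v)$, the vertex $x$ has non-negative surplus, and hence it has one or two earlier neighbors. Let $y\in B$ be a neighbor of $v$ with surplus $0$. If $z\in A^*$ is not adjacent to $y$, we can exchange $z$ and $v$, and then exchange $v$ and $y$. Thus $A-z+y\in\PP$, and both $y$ and $v$ have surplus $-1$ with respect to this set.

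\medskip
\noindent{\bf Case 1:} $x$ has two earlier neighbors $u,u'$.

By \eqref{equ:nbhd}, $u$ and $u'$ have no neighbor in $N(v)$. So they have no earlier neighbor, and they lie in $A^*$. Also $y$ is adjacent to none of $u,u',x$. The surplus of $x$ is $0$ or $1$. If it is $0$, we are done. If it is $1$, then with respect to $A-u'+y$ the vertices $u,y,v$ have surplus $-1$ and $x$ has surplus $0$. By Claim \ref{Cl:22}, this set is as required.

\medskip
\noindent{\bf Case 2:} $x$ has exactly one earlier neighbor $u$.

Then $x$ has surplus $0$, so we may assume $u\notin A^*$. Hence $u$ has an earlier neighbor $u'$. By \eqref{equ:nbhd}, each of $u,u'$ is the only neighbor of the other in $N(v)$. So $u$ has surplus $0$ and $u'\in A^*$. Again by \eqref{equ:nbhd}, $y$ is adjacent to none of $u,u',x$. As in Case 1, the set $A-u'+y$ is as required.
\end{proof}

Let $A,u,x$ be as in Claim \ref{Cl:tail}, and let $y\in B$ be a neighbor of $v$ with surplus $0$. Then $y$ is adjacent to $u$. Otherwise, after exchanging $u$ and $v$, all of $v,x,u,y$ would have negative surplus, contrary to Claim \ref{Cl:22}. By \eqref{equ:nbhd}, it follows that $y$ is the only neighbor of $v$ in $B$ with surplus $0$.

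Since $d_B(y)\geq2$, the set $B-v-y$ is non-empty. Let $y'$ be the first vertex in a $b$-ordering of it. As $y'\notin B^*$, it is adjacent to $v$ or $y$. It is not adjacent to both, by \eqref{equ:nbhd}, so it has surplus $0$. By the uniqueness of $y$, it is adjacent to $y$. Now put
$$(t_1,t_2,t_3)=(u,v,y),\qquad p_1=x,\qquad p_2\in A^*-u,\qquad p_3=y',$$
and let $R$ be the set of these six vertices. Then $G[R]$ consists of the triangle $t_1t_2t_3$ and the three edges $t_ip_i$, since any further edge would create a $K_4^-$ or a $C_5^+$ containing $v$.

Below, $i,j,k$ always denote the indices $1,2,3$ in some order. Put
$$X_{ij}=(A\setminus R)\cup\{t_i,p_i,p_j\},\qquad X'_{ij}=(A\setminus R)\cup\{t_i,t_j,p_i\}.$$
Thus $A=X_{12}$.

\begin{claim}\label{Cl:net}
The vertices $t_i,p_j,t_j$ have negative surplus with respect to $X_{ij}$, and the vertices $t_j,t_k,p_j$ have negative surplus with respect to $X'_{ij}$. All twelve of these sets belong to $\PP$.
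\end{claim}

\begin{proof}
With respect to $A$, the vertices $t_1,t_2,p_2$ have surplus $-1$, and $t_3,p_1,p_3$ have surplus $0$. This gives $d_{A\setminus R}(t_i)=a(t_i)-2$ and $d_{A\setminus R}(p_i)=a(p_i)-1$ for each $i$, and the first assertion follows. Hence single exchanges lead from $X_{ij}$ to $X_{ji}$ and to $X'_{ij}$, and from $X'_{ij}$ to $X'_{ik}$ and to $X_{ij}$. All twelve sets are reached from $X_{12}$ in this way, so Claim \ref{Cl:swap} applies.
\end{proof}

The set $A\setminus R$ is non-empty, since $d_{A\setminus R}(p_1)\geq1$. Let $z$ be the first vertex in an $a$-ordering of it. As no $K_4^-$ or $C_5^+$ contains $v$, a vertex outside $R$ that is adjacent to $t_k$ has no neighbor in $\{t_i,t_j,p_i,p_j\}$.

If $z$ had no neighbor in $\{t_i,t_j,p_i\}$, it would have negative surplus with respect to $X'_{ij}$. By Claims \ref{Cl:swap} and \ref{Cl:net}, it would then be adjacent to both $t_k$ and $p_j$, which is impossible. So $z$ has a neighbor in $\{t_i,t_j,p_i\}$ for all $i\neq j$. It follows that $z$ is adjacent to no $t_k$, and therefore it is adjacent to $p_1,p_2$ and $p_3$.

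The set $B\setminus R$ is also non-empty, since $d_B(p_3)\geq2$. Let $z'$ be the first vertex in a $b$-ordering of it. We have $R\setminus X_{kj}=\{t_i,t_j,p_i\}$, and the vertices $t_k,p_j\in X_{kj}$ have negative surplus. So the same argument, with $X_{kj}$ in place of $X'_{ij}$, shows that $z'$ is adjacent to $p_1,p_2$ and $p_3$.

Thus $z,z',p_1,p_2,p_3$ span a $K_{2,3}$, which contains $p_2\in A^*$. A closed set containing this $K_{2,3}$ contains the whole path $p_1t_1t_2p_2$. It therefore contains $v$, and equals $V$ by Claim \ref{Cl:closed}. So this $K_{2,3}$ is a seed, a contradiction. Theorem \ref{Thm:main} is proved. \qed

\medskip
\noindent{\it Proof of Corollary \ref{Cor:tw}.}
Suppose that there is no feasible partition, and apply (ii) with $m=2k\Delta+k$. Since $\Delta\geq3$, the connected set $Z\cup V(H)$ has at most $2m+5\leq6k\Delta$ vertices. So $G[Z]$ has treewidth less than $k$. In particular it has no subgraph of minimum degree at least $k$, so it is a $\frac14$-expander on $2m$ vertices.

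By the treewidth bound, we can delete at most $k$ vertices from $G[Z]$ so that every remaining component has at most $m$ vertices. These components send at least $(2m-k)/4>k\Delta$ edges to the deleted vertices, a contradiction. \qed

\medskip
\noindent{\it Proof of Corollary \ref{Cor:int}.}
Put $a=\lfloor d/2\rfloor+1$ and $b=\lceil d/2\rceil$. Every feasible partition is internal, so Theorem \ref{Thm:main} applies. It suffices to show that every $a$-good or $b$-good set $S$ has at least $2n/(d+2)$ vertices.

At most $d|S|/2$ edges leave $S$. Repeatedly add to the set a vertex that has more than $d/2$ neighbors in it. Each step reduces the number of edges leaving the set. The process must reach $V$, since otherwise it ends in an internal partition. Hence $n-|S|\leq d|S|/2$, as required. \qed

\end{document}
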